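\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Cycle factors of all lengths in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $\ell$, the sharp threshold for a $C_\ell$-factor in $G(n,p)$ is known from the couplings of Riordan and Heckel and their extension by Burghart, Heckel, Kaufmann, M\"uller and Pasch. These couplings are not available for long cycles. In this note, we determine the sharp threshold for every cycle length $\ell=\ell(n)$ dividing $n$. It lies at
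\[
np=\max\big\{(2n\log n)^{1/\ell},\ e\,n^{1/\ell},\ \log n\big\}.
\]
So between triangle factors and Hamilton cycles there is a third regime, in which a factor appears as soon as the expected number of factors is large. The proof adds a separate treatment of problematic configurations to the fragmentation argument of Park and Pham.
\end{abstract}

\section{Introduction}
For $\ell\ge3$ dividing $n$, a \emph{$C_\ell$-factor} in a graph on $n$ vertices is a collection of $n/\ell$ vertex-disjoint cycles of length $\ell$. We call $p^*=p^*(n)$ a \emph{sharp threshold} for such a factor if, for each fixed $\epsilon>0$, the random graph $G(n,p)$ whp\footnote{Here and below, \emph{whp} means with probability $1-o(1)$ as $n\to\infty$. Logarithms are natural unless a base is shown.} has one when $p\ge(1+\epsilon)p^*$ and whp has none when $p\le(1-\epsilon)p^*$. For fixed $\ell$, the order of the threshold was found by Johansson, Kahn and Vu \cite{jkv}. Heckel \cite{heckel} obtained the constant for triangles, by adapting a coupling of Riordan \cite{riordan} and applying Kahn's sharp form of Shamir's problem \cite{kahn}. Her argument was later extended to all strictly $1$-balanced graphs, which for cycles gives the following.

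\begin{theorem}[\cite{bhkmp}]\label{thm:fixed}
For each fixed $\ell\ge3$, a sharp threshold for a $C_\ell$-factor in $G(n,p)$ is $(2n\log n)^{1/\ell}/n$.
\end{theorem}

At the other extreme, $\log n/n$ is a sharp threshold for a Hamilton cycle \cite{ks}, and more generally for a $C_\ell$-factor when $n/\ell$ is bounded \cite{frieze}. Less is known in between. The spread theorem of Frankston, Kahn, Narayanan and Park \cite{fknp} shows that $np\ge Kn^{1/\ell}\log n$ suffices for a large constant $K$. Kahn, Lubetzky and Wormald \cite{klw} determined the lengths $\ell$ for which a random cubic graph has a $C_\ell$-factor, and deduced that $G(n,(2+\epsilon)\log n/n)$ whp has one if $\ell\ge c\log_2n$, where $c\approx4.82$. The closest recent work is that of Cohen Antonir, Lichev and Zhukovskii \cite{clz}, who approach spanning trees and cycle factors through linking systems, and observe that this bound on $\ell$ is a factor of $\log\log n$ away from the trivial lower bound. Their subject is universality, which we do not address. Very long cycles aside, we know of no sharp threshold for unbounded $\ell$.

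In this note, we settle the question for all lengths.

\begin{theorem}\label{thm:main}
Let $\ell=\ell(n)\ge3$ be any divisor of $n$, and let
\[
d^*=\max\big\{(2n\log n)^{1/\ell},\ e\,n^{1/\ell},\ \log n\big\}.
\]
Then $d^*/n$ is a sharp threshold for a $C_\ell$-factor in $G(n,p)$.
\end{theorem}

Each term corresponds to an obstruction. The first is the largest for $\ell\le\log(2\log n)$, where the obstruction is a vertex lying in no $\ell$-cycle. The second is the largest from there until $\ell=\log n/(\log\log n-1)$, and below it the expected number of factors tends to zero. For longer cycles, the obstruction is a vertex of low degree. In particular, $G(n,(1+\epsilon)\log n/n)$ whp has a $C_\ell$-factor for any given divisor $\ell\ge\log n/(\log\log n-1)$ of $n$.

\section{Proof}
The couplings of \cite{bhkmp,heckel,riordan} compare the $\ell$-cycles of $G(n,p)$ with independent random cycles. This cannot work once $\ell\gg\sqrt{\log n}$, because at the threshold a typical edge then lies in many $\ell$-cycles. The fragmentation method of \cite{fknp,pp} has no such restriction, and has given sharp thresholds for other spanning graphs \cite{mpps,zhukovskii}. It starts from an imaginary factor and, in about $\log n$ rounds, trades its edges for those of $G(n,p)$. Here it fails because of one type of configuration, namely a cycle \emph{all} of whose edges are still imaginary. A single round has too few edges to contain enough $\ell$-cycles.

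Our strategy resembles the one Heckel \cite{heckel} used when Riordan's step-by-step argument failed on one type of configuration. We take these configurations out of the step-by-step analysis and match each of them, as a whole, with a counterpart in the other model. The original argument then runs on what is left, where the bad case cannot occur. For us, the counterpart of an imaginary cycle is a cycle of $G(n,p)$ with just one edge from the current round.

We first carry this out in a general form, in Lemma~\ref{lem:frag}. It immediately gives the upper bound in Theorem~\ref{thm:main} when $d^*$ is much larger than $\log n$. For smaller $d^*$, we apply it to a factor most of whose edges are real from the start. We use Chernoff's bounds and Harris's inequality as in \cite[Chapter~2]{jlr}.

\paragraph{Fragmentation with blocks.}
Let $R=\lfloor\log_2n\rfloor+1$ and $B_i=\lfloor n/2^i\rfloor$, so that $B_0=n$ and $B_R=0$. Given $q_0,\dots,q_R>0$ with sum at most $1$, give each edge of $K_n$ independently colour $i$ with probability $q_i$, and no colour with the remaining probability. Let $W$ be the set of coloured edges.

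Let $\mc A$ be a family of subsets of $E(K_n)$, and let $\kappa\ge1$. Independently of the colouring, let $S$ be a random set of edges and $\mc E$ an event. Suppose that on $\mc E$ we have $S\in\mc A$ and $|S|\le n$, and $S$ comes with a partition into $\kappa$-sets, called \emph{blocks}. For a family $\mc T$ of disjoint $\kappa$-sets and a set $U$ disjoint from them, let
\[
P(U,\mc T)=\Pb\big(\mc E\text{ holds, every }T\in\mc T\text{ is a block, }U\subseteq S,\text{ and }U\text{ contains no block}\big).
\]

\begin{lemma}\label{lem:frag}
Let $a,b>0$. Suppose that for each $1\le i\le R$ there is a non-negative function $\beta_i$ on $\kappa$-sets such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P(U,\mc T)\le(aq_i)^{|U|}\prod_{T\in\mc T}\beta_i(T)$ whenever $|U|+\kappa|\mc T|\le B_{i-1}$, and
\item $\sum_{T:\,f\in T\subseteq A}\beta_i(T)\le b\,q_iq_0^{\kappa-1}$ whenever $f\in A\in\mc A$.
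\end{enumerate}
Then $W$ contains no member of $\mc A$ with probability at most $\Pb(\mc E^c)+8a^{1/4}+44\kappa e^{4a\kappa}b$.
\end{lemma}

The proof follows the minimal fragment argument of Park and Pham \cite{pp}. The difference is that blocks are mostly given colour $0$, which is why (ii) has $q_iq_0^{\kappa-1}$ in place of $q_i^\kappa$.

\begin{proof}
Put $b'=11\kappa e^{4a\kappa}b$. We may assume that $4a^{1/4}\le1/2$ and $b'\le1/2$, as otherwise the bound exceeds $1$. Let $W_i$ be the set of edges of colour at most $i$. Say that \emph{stage $i$ is reached} if some $A\in\mc A$ satisfies $A\subseteq S\cup W_i$ and $|A\setminus W_i|\le B_i$. On $\mc E$, stage $0$ is reached with $A=S$. If stage $R$ is reached, then $W$ contains a member of $\mc A$.

Fix $i\ge1$ and write $B=B_{i-1}$. We bound the probability $\pi_i$ that $\mc E$ holds and stage $i-1$ is reached, but stage $i$ is not. Erase the colours above $i$, and call the resulting partial colouring $\chi$. Call $A\in\mc A$ \emph{eligible} if $A\subseteq S\cup W_i$ and $|A\setminus W_{i-1}|\le B$. On the event in question there is an eligible $A$. Choose one for which $F=A\setminus W_i$ is as small as possible. Then $F\subseteq S$ and $B/2<|F|\le B$. Let $\mc T$ be the family of blocks contained in $F$, and let $U$ be the rest of $F$.

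Extend $\chi$ to a partial colouring $\chi'$ as follows. Give colour $i$ to the edges of $U$ and to the lexicographically first edge of each $T\in\mc T$, and give colour $0$ to the other edges of $F$. Among the members of $\mc A$ which are fully coloured under $\chi'$, let $A^*$ be one with the fewest edges of colour $i$, ties being broken by a fixed ordering of $\mc A$. Let $L$ be the set of its edges of colour $i$. Note that $A^*$ and $L$ depend only on $\chi'$. Exactly $(\kappa-1)|\mc T|$ edges of $F$ received colour $0$, and $A$ is fully coloured under $\chi'$, so
\[
|A^*\setminus W_{i-1}|\le|L|+(\kappa-1)|\mc T|\le|A\setminus W_{i-1}|\le B.
\]
Hence $A^*$ is eligible. As $A^*\setminus W_i\subseteq F$, the minimality of $F$ gives $F\subseteq A^*$. Therefore
\begin{equation}\label{eq:list}
|L|\le B,\qquad U\subseteq L,\qquad\text{and each }T\in\mc T\text{ lies in }A^*\text{ and has its first edge in }L.
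\end{equation}

By (i), we have $\pi_i\le\sum\Pb(\chi)(aq_i)^{|U|}\prod_{T\in\mc T}\beta_i(T)$, where the sum is over all triples $(\chi,U,\mc T)$ which arise in this way for some outcome of $S$. The triple $(\chi',U,\mc T)$ determines $\chi$, and
\[
\Pb(\chi)\le\Pb(\chi')\,q_i^{-|U|}\big(q_iq_0^{\kappa-1}\big)^{-|\mc T|}.
\]
Summing over $U$ and $\mc T$ for fixed $\chi'$, using \eqref{eq:list} and (ii), we obtain
\[
\pi_i\le\sum_{u,m:\ B/2<u+\kappa m\le B}\binom Bu\binom Bm a^ub^m.
\]
The terms with $u>B/4$ contribute at most $2^Ba^{B/4}(1+b)^B\le(4a^{1/4})^B$. In all other terms, $\kappa m\le B<4\kappa m$. For such an $m$, the sum over $u$ is at most
\[
(1+a)^B(eB/m)^mb^m\le\big(4e\kappa e^{4a\kappa}b\big)^m\le(b')^m.
\]
The numbers $B_0,\dots,B_{R-1}$ are distinct positive integers, and at most two of them lie in any interval $[\kappa m,4\kappa m)$. So $\sum_i\pi_i\le\sum_{B\ge1}(4a^{1/4})^B+2\sum_{m\ge1}(b')^m\le8a^{1/4}+4b'$.
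\end{proof}

We turn to Theorem~\ref{thm:main}, and fix $0<\epsilon\le1/2$. By monotonicity it is enough to consider $np=(1\pm\epsilon)d^*$. It also suffices to show that every subsequence has a further subsequence along which the conclusion holds. Theorem~\ref{thm:fixed} covers constant $\ell$, so we assume that $\ell\to\infty$. We may also assume that the same term attains the maximum in $d^*$ for all $n$, and that either $d^*>\log^2n$ for all $n$ or $d^*\le\log^2n$ for all $n$.

\paragraph{The lower bound.}
Let $np=(1-\epsilon)d^*$. If $d^*=\log n$, then whp there is an isolated vertex. If $d^*=en^{1/\ell}$, the expected number of $C_\ell$-factors is
\[
\frac{n!\,p^n}{(n/\ell)!\,(2\ell)^{n/\ell}}\le e\sqrt n\left(\frac{np}{e^{1-1/\ell}(2n)^{1/\ell}}\right)^n=o(1).
\]
If $d^*=(2n\log n)^{1/\ell}$, then $\ell\le\log(2\log n)$ and $n^{\ell-1}p^\ell=2(1-\epsilon)^\ell\log n=o(\log n)$. Fix a set $Q$ of $\lfloor n^{1/3}\rfloor$ vertices. The expected number of $\ell$-cycles containing two vertices of $Q$ is at most $|Q|^2\ell n^{\ell-2}p^\ell=o(1)$. Let $M$ be the number of paths on $\ell-1$ vertices avoiding $Q$. By Markov's inequality, whp $Mp^2\le(\log n)/10$. Condition on a graph outside $Q$ for which this holds. By Harris's inequality, each $v\in Q$ closes none of these paths into a cycle with probability at least $(1-p^2)^M\ge n^{-1/5}$, independently for different $v$. So whp some vertex of $Q$ lies in no $\ell$-cycle.

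\paragraph{The upper bound for $d^*>\log^2n$.}
Let $\mc A$ be the family of edge sets of $C_\ell$-factors of $K_n$. Let $S\in\mc A$ be uniformly random, with its cycles as blocks, so $\kappa=\ell$. We generate $S$ by a random bijection from $V=V(K_n)$ to the vertices of a fixed factor.

If $P(U,\mc T)>0$, then $\mc T$ consists of $m$ vertex-disjoint $\ell$-cycles, and $U$ consists of $c\le|U|$ further vertex-disjoint paths. Together they have $v=|U|+c+\ell m$ vertices, and each component can be mapped into the fixed factor in at most $2n$ ways. Hence, if $\lambda\ge1$ satisfies $n(n-1)\cdots(n-v+1)\ge(n/\lambda)^v$, then
\begin{equation}\label{eq:plain}
P(U,\mc T)\le(2n)^{c+m}(\lambda/n)^v\le\big(2\lambda^2/n\big)^{|U|}\big(2\lambda^\ell n^{1-\ell}\big)^m.
\end{equation}
We can always take $\lambda=e$. If $|U|+\ell m\le B_{i-1}$, then $v\le2^{2-i}n$. So there is a constant $i_0=i_0(\epsilon)$ such that for $i>i_0$ we can take $\lambda=1+\epsilon/4$. Set
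\[
q_0=\frac{(1+\epsilon/2)d^*}n,\qquad q_i=\frac{\epsilon d^*}{4ni_0}\quad(1\le i\le i_0),\qquad q_i=\frac{\epsilon d^*}{4nR}\quad(i>i_0),
\]
so that $\sum_iq_i\le(1+\epsilon)d^*/n$. Let $\beta_i(T)=2\lambda^\ell n^{1-\ell}$, with the value of $\lambda$ just chosen for $i$, if $T$ is an $\ell$-cycle, and $\beta_i(T)=0$ otherwise.

By \eqref{eq:plain}, condition (i) holds with $a=O(R/d^*)=o(1)$. The sum in (ii) has a single non-zero term, so (ii) holds with
\[
b=O\left(\frac{n\,e^\ell}{(nq_0)^\ell}+\frac{nR\,(1+\epsilon/4)^\ell}{(nq_0)^\ell}\right)=O\left(\Big(\frac{1+\epsilon/4}{1+\epsilon/2}\Big)^\ell\right).
\]
Here we used $(d^*)^\ell\ge ne^\ell$ and $(d^*)^\ell\ge2n\log n$. Thus $\ell e^{4a\ell}b\to0$, and by Lemma~\ref{lem:frag}, whp $W$ contains a $C_\ell$-factor.

\paragraph{The upper bound for $d^*\le\log^2n$.}
We now have $\ell\ge\log n/(2\log\log n)$, so $d^*$ and $R$ are both $e^{o(\ell)}$. The difficulty is that $aq_i$ was of order $1/n$ above, while $q_i$ may now be a small multiple of $1/n$. We will gain a large constant factor by ensuring that any given vertex is unlikely to meet $S$.

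Let $\gamma=\epsilon/20$ and $d=(1+10\gamma)d^*$, and let $G_0=G(n,d/n)$. Let $j$ be a constant which is sufficiently large in terms of $\epsilon$, and set
\[
r=\Big\lfloor\frac{\ell}{j+70}\Big\rfloor,\qquad s=\ell-(j+8)r,\qquad\kappa=3r+s,\qquad N=\frac{rn}\ell.
\]
For large $n$ we have $62r\le s\le63r$, $\kappa\le66r$ and $j\le n/N\le j+71$.

Fix a $C_\ell$-factor, the \emph{template}. Divide all of its cycles in the same way into $\kappa$ paths, called \emph{slots}: $r$ with $j+2$ vertices, $2r$ with three vertices, and $s$ with one vertex. Do this so that at most $21$ consecutive slots have one vertex. The edges between slots are the \emph{links}, numbered $1,\dots,\kappa$ in each cycle. Given $G_0$, we fill the slots with paths of $G_0$ by the following random procedure, which \emph{succeeds} if all its requirements are met.

\begin{enumerate}
\item Choose a uniformly random set $Y$ of $60N$ vertices. Let $X$ be the set of vertices outside $Y$ with fewer than $6d/j$ neighbours in $Y$, and let $V'=V\setminus(X\cup Y)$. We require that $|X|\le n^{1-2/j}$, that each vertex of $X$ has at least $6d/j$ neighbours in $V'$, and that each vertex of $V'$ has at most $2j$ neighbours in $X$.

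\item Each vertex outside $Y$ independently draws a uniformly random sequence of six distinct neighbours, its \emph{candidates}. Vertices of $V'$ draw from $Y$, and vertices of $X$ draw from $V'$. Let $Y_1$ be the set of candidates of vertices in $X$. Choose a uniformly random set $Y_2\subseteq V'\setminus Y_1$ of the size for which $Y^*=Y\cup Y_1\cup Y_2$ has $(6r+s)n/\ell$ vertices. Then $|Y_2|\le9N$, and exactly $(j+2)N$ vertices lie outside $Y^*$.

\item Start $N+\lfloor N/(2j)\rfloor$ paths at the first vertices of $V'\setminus Y^*$. In phase $i=1,\dots,j-1$, consider the surviving paths in turn. If the last vertex of the path has fewer than $(1-\gamma)(j-i)Nd/n$ unused neighbours in $V'\setminus Y^*$, the path dies. Otherwise, extend it to a uniformly random such neighbour. We require that at least $N$ paths survive, and call the first $N$ of them the \emph{long cores}. Each of the other $2N$ vertices outside $Y^*$, including those of $X$, is a \emph{short core}.

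\item Extend each core at its first vertex to one of the first three candidates of that vertex, and at its last vertex to one of the last three. (In a short core, these two vertices coincide.) We require that this can be done with $6N$ distinct candidates. The resulting $3N$ paths and the remaining $sn/\ell$ vertices of $Y^*$ are the \emph{pieces}.

\item Assign the pieces of each of the three sizes to the slots of that size by independent uniformly random bijections, with arbitrary orientations.
\end{enumerate}

The result is a $C_\ell$-factor of $K_n$ in which every edge other than a link belongs to $G_0$. Let $S$ be its set of links, and let the links of each cycle form a block. Both ends of every link lie in $Y^*$. Drawing random candidates and then applying Hall's theorem is a standard way of obtaining well-spread matchings; see for example \cite{psss}.

\begin{lemma}\label{lem:success}
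Over the randomness of both $G_0$ and the procedure, the procedure succeeds whp.
\end{lemma}
\begin{proof}
Given $Y$, a vertex outside $Y$ has on average $60Nd/n\ge30d/j$ neighbours in $Y$. So it lies in $X$ with probability at most $e^{-3d/j}\le n^{-3/j}$, and whp $|X|\le n^{1-2/j}$. Condition on such an $X$, which depends only on edges meeting $Y$. A vertex of $V'$ has more than $2j$ neighbours in $X$ with probability at most $(|X|d/n)^{2j}\le n^{-2}$. The number of neighbours in $V'$ of a vertex of $X$ is binomial with mean $\mu\ge(1-61/j)d$. With $x=7/j$, it is below $6d/j\le x\mu$ with probability at most $\exp(-(1-x+x\log x)\mu)$. As $d\ge(1+\epsilon/2)\log n$ and $j$ is large, this is $o(1/n)$. So the requirements of Step 1 are met whp.

During phase $i$ of Step 3, the number of unused vertices in $V'\setminus Y^*$ is at least
\[
(j+2)N-|X|-(i+1)\Big(N+\frac N{2j}\Big)\ge(j-i)N.
\]
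When a path is considered, the edges from its last vertex to the unused vertices have not been examined before. So it dies at that moment with probability at most $\exp(-\gamma^2Nd/(2n))=o(1)$. Hence whp only $o(N)$ paths die.

In Step 4 we need distinct representatives for at most $6N$ triples in $Y$, and for $2|X|$ triples in $V'$. In each case we have $M$ triples in a ground set of size $y\ge10M$, where $y\to\infty$. Given the degrees into the ground set, the relevant neighbourhoods are independent and uniformly random, and so are the sequences of six candidates. For $Y$ this remains true given the cores, since these depend on the edges meeting $Y$ only through $X$. Thus Hall's condition fails with probability at most
\[
\sum_{u=1}^M\binom Mu\binom yu\Big(\frac uy\Big)^{3u}\le\sum_{u=1}^M\Big(\frac{e^2Mu}{y^2}\Big)^u\le\sum_{1\le u\le y/10}\Big(\frac uy\Big)^u=o(1).\qedhere
\]
\end{proof}

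A \emph{ring} is a copy in $K_n$ of a template cycle, with its $\kappa$ links marked, in which all other edges belong to $G_0$. Put
\[
\alpha=\frac{10^6j^{-1/22}}n,\qquad\beta=n^{1-\kappa}d^{\kappa-\ell}\Big(\frac e{1-\gamma}\Big)^\ell j^{100r}.
\]

\begin{lemma}\label{lem:weights}
Fix $G_0$, a set $U$ of edges of $K_n$, and $m\ge0$ distinct rings. Consider the event that the procedure succeeds, that the given rings with their links are cycles of the resulting factor, and that $U$ is a subset of $S$ which avoids these rings and contains no block. This event has probability at most $\alpha^{|U|}\beta^m$.
\end{lemma}
\begin{proof}
We may assume that the event is possible. Then the rings and $V(U)$ are pairwise vertex disjoint. Moreover, $U$ is a union of vertex-disjoint paths with at most $22$ edges each, so $|V(U)|\ge23|U|/22$. For the event to hold, Steps 1--4 must put $V(U)$ into $Y^*$ and must produce the pieces obtained by deleting the links from the rings. We bound the probabilities of these choices in the order in which they are made.

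Any $u$ given vertices lie in $Y$ with probability at most $(60/j)^u$. Given $Y$, any $u$ prescribed relations of the form `$w$ is a candidate of $v$' hold with probability at most $(j/d)^u$. Given the candidates, any $u$ given vertices lie in $Y_2$ with probability at most $(18/j)^u$. A vertex can enter $Y_1$ as a candidate of at most $2j$ vertices. Summing over the ways in which the vertices of $U$ can enter $Y^*$, each of them contributes a factor of at most
\[
60/j+2j\cdot j/d+18/j\le80/j.
\]
Each ring prescribes $6r$ further candidate relations, contributing $(j/d)^{6r}$. It also prescribes $r$ long cores. Each core can be grown in two directions, so by the rule in Step 3 it contributes at most
\[
2\prod_{i=1}^{j-1}\frac{n}{(1-\gamma)(j-i)Nd}=\frac{2(n/N)^{j-1}}{(j-1)!\,((1-\gamma)d)^{j-1}}\le\frac{2e^{j+71}}{((1-\gamma)d)^{j-1}}.
\]

Now fix the pieces and consider Step 5. There are at least $N$ slots of each size, so any $u$ given pieces go to prescribed slots with probability at most $(e/N)^u$. As $U$ contains no block, its edges join pieces into open chains, and a chain with $u\ge1$ links has $u+1$ pieces. There are at most $66N$ slots in total, so the slots of a chain or a ring can be chosen in at most $132N$ ways. Thus a chain with $u$ links contributes at most $132N(e/N)^{u+1}\le(2000j/n)^u$, and a ring contributes at most $132N(e/N)^\kappa\le n(6j/n)^\kappa$.

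Altogether, each edge of $U$ contributes at most $(80/j)^{23/22}\cdot2000j/n\le\alpha$. Each ring contributes at most
\[
n\Big(\frac{6j}n\Big)^\kappa\Big(\frac jd\Big)^{6r}\left(\frac{2e^{j+71}}{((1-\gamma)d)^{j-1}}\right)^r\le\beta,
\]
since $(j+5)r=\ell-\kappa$, $jr\le\ell$, $\kappa\le66r$ and $j$ is large.
\end{proof}

A set of links can support rings other than the cycles it was built for. To verify condition (ii) of Lemma~\ref{lem:frag}, we need to show that $S$ supports few of them. Put $t=j+2$, $k=12t$, and
\[
h=\min\left\{\ell-1,\ \Big\lfloor\Big(1+\frac1{2t}\Big)\frac{\log n}{\log d}\Big\rfloor\right\},\qquad\Delta=2^k\kappa d\,\big(20d^{1-1/t}\big)^{\ell-1-h}.
\]

\begin{lemma}\label{lem:rings}
Whp, every $f\in S$ is a link of at most $\Delta$ rings all of whose links belong to $S$.
\end{lemma}
\begin{proof}
Let $J$ be the multigraph formed by the edges of $G_0$ together with the links in $S$. Call a path in $J$ \emph{regular} if any $t$ consecutive edges of it include a link. Every path in a ring is regular. A regular path of length $g$ has at most $(1-1/t)g+1$ edges which are not links. Since $h=o(\log n)$ and $d=n^{o(1)}$,
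\[
\Lambda:=\sum_{g=1}^h2^gd^{(1-1/t)g+1}\le n^{1-1/(2t)+o(1)}.
\]

For $1\le i\le\kappa$, obtain $J_i$ from $J$ by deleting all links numbered $i$. The remaining links contain no block, and $\alpha\le1/n$. By Lemma~\ref{lem:weights}, the probability that the procedure succeeds and $J_i$ contains $u$ given edges of $G_0$ and $u'$ given links is therefore at most $d^un^{-u-u'}$.

Suppose that two vertices are joined in $J_i$ by more than $2^k$ regular paths of length $h$. Any two of these paths differ by an element of the cycle space of their union, so this space has dimension greater than $k$. Starting from one of the paths, we can thus successively add $k$ \emph{ears}. Each ear is a segment of one of the paths, with its ends in the subgraph built so far, and its edges and internal vertices outside it. In particular it is a regular path of length at most $h$. In the expected number of such subgraphs, the first path contributes a factor of at most $n\Lambda$. Each ear contributes $O(h^2)\Lambda/n$, as there are $O(h^2)$ choices for its ends. So the expected number is at most
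\[
n\Lambda\big(O(h^2)\Lambda/n\big)^k\le n^{2-k/(3t)}=n^{-2}.
\]
Hence whp there is no such pair of vertices in any $J_i$. A path with fewer than $\kappa$ links lies in some $J_i$. So whp any two vertices are joined in $J$ by at most $2^k\kappa$ regular paths of length $h$ with fewer than $\kappa$ links. Also, whp $G_0$ has maximum degree at most $10d$.

Deleting the link $f$ from a ring leaves a regular path of length $\ell-1$, with $\kappa-1$ links, between the ends of $f$. Let $g=\ell-1-h$. Among the first $g$ edges of this path, there are at most $2^g$ choices for which ones are links. After that, there are at most $2$ choices for each link and at most $10d$ for each other edge. This gives at most $20^gd^{(1-1/t)g+1}$ choices in total. There are at most $2^k\kappa$ choices for the last $h$ edges.
\end{proof}

We now condition on $G_0$ and apply Lemma~\ref{lem:frag}. Let $\mc A$ be the family of all $A\subseteq E(K_n)$ such that $G_0\cup A$ contains a $C_\ell$-factor, and every $f\in A$ is a link of at most $\Delta$ rings whose links all belong to $A$. Let $\mc E$ be the event that the procedure succeeds and $S\in\mc A$. By Lemmas~\ref{lem:success} and~\ref{lem:rings}, the expectation of $\Pb(\mc E^c\mid G_0)$ is $o(1)$. Take the colouring independent of $G_0$, with
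\[
q_0=\frac{\epsilon d^*}{4n}\ge\frac{\epsilon d}{8n},\qquad q_1=\dots=q_R=\frac{q_0}R\ge\frac\epsilon{8n}.
\]
Then $G_0\cup W$ is a binomial random graph with edge probability at most $(1+\epsilon)d^*/n$. If $W$ contains a member of $\mc A$, this graph has a $C_\ell$-factor.

Let $\beta_i(T)$ be $\beta$ times the number of rings with link set $T$. By Lemma~\ref{lem:weights} and the definition of $\mc A$, conditions (i) and (ii) hold with
\[
a=8\cdot10^6j^{-1/22}/\epsilon\qquad\text{and}\qquad b=\beta\Delta R\,q_0^{-\kappa}.
\]
As $j$ is large, we have $a\le1$ and $j^{100/j}(8e^4/\epsilon)^{66/j}\le1+\gamma$. Since $r\le\ell/j$ and $\kappa\le66\ell/j$, it follows that
\begin{equation}\label{eq:final}
44\kappa e^{4a\kappa}b\le e^{o(\ell)}\,\Delta\,n\left(\frac{(1+3\gamma)e}d\right)^\ell.
\end{equation}

If $h=\ell-1$, then $\Delta=e^{o(\ell)}$. Since $d\ge(1+10\gamma)en^{1/\ell}$, the right-hand side of \eqref{eq:final} tends to zero. Otherwise, put $\zeta=1/(2t+1)$. By the definition of $h$ we have $n\le d^{(1-\zeta)(h+1)}$, and so $\Delta n\le e^{o(\ell)}20^\ell d^{(1-\zeta)\ell}$. As $(1+3\gamma)e\le3$, the right-hand side of \eqref{eq:final} is then at most $e^{o(\ell)}(60d^{-\zeta})^\ell$, which again tends to zero.

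Averaging the bound of Lemma~\ref{lem:frag} over $G_0$, we see that $G(n,(1+\epsilon)d^*/n)$ has no $C_\ell$-factor with probability at most $8a^{1/4}+o(1)$. The constant $j$ can be taken arbitrarily large, making $a$ arbitrarily small, so this probability tends to zero. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
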